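\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\cl}{cl}

\title{The Helliar--Liu problem on counting cliques is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_r(n,L)$ be the largest size of an $L$-intersecting family of $r$-subsets of an $n$-set, and let $\Psi_r(n,L)$ be the largest size of such a family that consists of all $r$-cliques of a graph. Helliar and Liu asked for a characterization of the sets $L$ with $\Psi_r(n,L)/\Phi_r(n,L)\to0$, and Zhao and Zhang found one in the case $\Phi_r(n,L)=\Theta(n^{|L|})$. We prove that the general problem is undecidable, even among pairs $(r,L)$ with $\Phi_r(n,L)=\Theta(n^7)$ and $\Psi_r(n,L)=n^{7-o(1)}$. One half of the proof is a construction in which a single extra vertex in each clique removes the Ruzsa--Szemer\'edi obstruction. This construction also settles a question of Zhao and Zhang: the maximum number of $r$-cliques in a graph whose $r$-cliques are $t$-cover-free is $o(n^{\lceil r/t\rceil})$ if and only if $r\equiv1\pmod t$. For about half of the residues of $r$ modulo $t$ we determine this maximum asymptotically.
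\end{abstract}

\section{Introduction}

An extremal problem for set systems becomes a generalized Tur\'an problem, in the sense of Alon and Shikhelman~\cite{AS}, once the sets are required to be exactly the $r$-cliques of some graph. Sometimes this requirement costs only a constant factor. Sometimes, as in the theorem of Ruzsa and Szemer\'edi~\cite{RS}, it lowers the order of magnitude. This paper is about telling the two cases apart.

We first fix the notation. Put $[n]=\{1,\dots,n\}$ and $[a,b]=\{a,\dots,b\}$. An \emph{$r$-graph} is a family of $r$-sets. For $L\subset[0,r-1]$, it is \emph{$L$-intersecting} if $|F\cap F'|\in L$ for all distinct members $F,F'$. A graph $G$ is \emph{$(K_r,L)$-intersecting} if its $r$-cliques form an $L$-intersecting $r$-graph, and $N(K_r,G)$ is the number of these cliques. Let $\Phi_r(n,L)$ be the largest size of an $L$-intersecting $r$-graph on $n$ vertices, and let $\Psi_r(n,L)$ be the largest value of $N(K_r,G)$ over $(K_r,L)$-intersecting graphs on $n$ vertices. In asymptotic statements $n\to\infty$ and the other parameters are fixed.

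By the theorem of Deza, Erd\H{o}s and Frankl~\cite{DEF}, we have $\Psi_r(n,L)\le\Phi_r(n,L)=O(n^{|L|})$. The first inequality can be far from tight. For $L=[0,t]$ with $1\le t\le r-2$, packings give $\Phi_r(n,L)=\Theta(n^{t+1})$, whereas Gowers and Janzer~\cite{GJ} proved that $\Psi_r(n,L)$ is $n^{t+1-o(1)}$ and $o(n^{t+1})$. Helliar and Liu, who began the general study of $\Psi_r(n,L)$, asked when such a drop occurs.

\begin{problem}[\cite{HL}]\label{prob}
For which $r$ and $L\subset[0,r-1]$ do we have
\begin{equation}\label{eq:ratio}
\lim_{n\to\infty}\frac{\Psi_r(n,L)}{\Phi_r(n,L)}=0\,?
\end{equation}
\end{problem}

The next theorem gives a simple answer whenever $\Phi_r(n,L)=\Theta(n^{|L|})$. See~\cite{ZWL} for later work on $t$-wise intersections.

\begin{theorem}[Zhao--Zhang~\cite{ZZ}]
Let $L=\{\ell_1<\dots<\ell_s\}\subset[0,r-1]$ with $2\le s\le r-1$. If $\ell_1,\dots,\ell_s,r$ is an arithmetic progression, then $\Psi_r(n,L)=\Theta(n^s)$. Otherwise $\Psi_r(n,L)=o(n^s)$.
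\end{theorem}

Our first result shows that Problem~\ref{prob} has no general answer that can be checked by an algorithm. The difficulty does not come from our incomplete knowledge of $\Phi_r(n,L)$: it is present when the order of $\Phi_r(n,L)$ and the exponent of $\Psi_r(n,L)$ are both known.

\begin{theorem}\label{thm:main}
No algorithm decides, given $r$ and $L$, whether \eqref{eq:ratio} holds. This remains true if the input is promised to satisfy $\Phi_r(n,L)=\Theta(n^7)$ and $\Psi_r(n,L)=n^{7-o(1)}$, with $\Psi_r(n,L)$ either $\Theta(n^7)$ or $o(n^7)$.
\end{theorem}

\begin{corollary}\label{cor:zfc}
If ZFC is consistent, then there is a pair $(r,L)$ for which \eqref{eq:ratio} can be neither proved nor refuted in ZFC.
\end{corollary}

The closest earlier result is due to Kupavskii and Terekhov~\cite{KT}. They expressed $\lim\log_n\Phi_r(n,L)$ in terms of almost entropic matroids, and showed that the analogous exponent cannot be computed when one prescribes the allowed intersection \emph{patterns} of a partite family. This rests on undecidability results for matroids; see K\"uhne and Yashfe~\cite{KY} and Yashfe~\cite{Y}. As in those papers, we encode a group by a geometry of Dowling type~\cite{D}. Two further problems have to be solved here. A set $L$ prescribes only the \emph{sizes} of intersections, so we must control every pattern with these sizes. Moreover, the group has to switch the Ruzsa--Szemer\'edi phenomenon on or off without changing the order of $\Phi_r(n,L)$.

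The switch is a construction that also applies to cover-free families. An $r$-graph is \emph{$t$-cover-free} if no member lies in the union of $t$ other members. The largest such $r$-graph on $n$ vertices has size $\Theta(n^{\lceil r/t\rceil})$~\cite{EFF,FF}. Let $C_r(n,t)$ be the largest value of $N(K_r,G)$ over $n$-vertex graphs whose $r$-cliques are $t$-cover-free.

\begin{question}[\cite{ZZ}]\label{q}
Is $C_r(n,t)=o(n^{\lceil r/t\rceil})$ for all $r,t\ge2$?
\end{question}

For $r\le t$, vertex-disjoint cliques show that the answer is no. Zhao and Zhang remarked that the answer is yes when $r\equiv1\pmod t$. Our second result shows that this is the only such case.

\begin{theorem}\label{thm:cover}
Let $r>t\ge2$, put $k=\lceil r/t\rceil$, and write $r=t(k-1)+1+\ell$, so that $0\le\ell<t$.
\begin{enumerate}[(1)]
\item If $\ell\ge1$, then
\begin{equation}\label{eq:cover}
C_r(n,t)\ge(1-o(1))\frac{\binom{r-1}{k}}{\binom{r-\ell}{k}}\left(\frac{n}{r-1}\right)^k.
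\end{equation}
\item If $\ell=1$ or $1\le\ell<t/2$, then the two sides of \eqref{eq:cover} are asymptotically equal. If $\ell=0$, then $C_r(n,t)=o(n^k)$.
\end{enumerate}
\end{theorem}

For instance, $C_r(n,2)=(1+o(1))(n/(r-1))^{r/2}$ for every even $r\ge4$.

\paragraph{Organization of the paper.}
Section~\ref{sec:code} contains the construction common to both theorems. Theorem~\ref{thm:main} and Corollary~\ref{cor:zfc} are proved in Section~\ref{sec:undec}, and Theorem~\ref{thm:cover} in Section~\ref{sec:cover}. We end with two open questions in Section~\ref{sec:end}.

\section{Linear codes as families of cliques}\label{sec:code}

By the Ruzsa--Szemer\'edi theorem, the triangles of a graph cannot form a positive proportion of the triples $(x,y,x+y)$ in a large abelian group. We show that almost all words of a linear code can nevertheless be obtained as the cliques of a few \emph{induced subgraphs} of one graph. The argument builds on Behrend's sum-of-squares idea~\cite{B} and on the nearly complete graphs of Alon, Moitra and Sudakov~\cite{AMS}.

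Fix $s\ge2$ and integer matrices $A_1,\dots,A_s$ of size $e\times D$. For a prime $p$, let
\[
\C=\Big\{(x_1,\dots,x_s)\in(\FF_p^D)^s:\ \sum_{i=1}^sA_ix_i=0\Big\}.
\]
Take $s$ disjoint copies of the set of $D\times d$ matrices over $\FF_p$. Let $\C^d$ be the set of tuples $(X_1,\dots,X_s)$, with one matrix from each copy, such that for each $c\in[d]$ the $c$th columns form a member of $\C$. Let $x$ be uniform on $\C$. Call a pair $(X_i,X_j)$ \emph{typical} if, for all $a,b\in\FF_p^D$, the number of columns in which it equals $(a,b)$ is within $d^{2/3}$ of $d\cdot\Pr(x_i=a,\,x_j=b)$. The typical pairs are the edges of an $s$-partite graph $G(\C,d)$.

\begin{lemma}\label{lem:code}
Let $\varepsilon>0$, and let $p$ be a prime that is large in terms of $\varepsilon$ and $A_1,\dots,A_s$. For all large $d$ there is a family $\W$ of at most $p^{\varepsilon d}$ vertex sets in $G(\C,d)$ such that
\begin{enumerate}[(a)]
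\item every $s$-clique contained in a member of $\W$ belongs to $\C^d$ and is contained in no other member of $\W$;
\item as $d\to\infty$, all but $o(|\C|^d)$ members of $\C^d$ are such cliques.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\FF_p$ by $[0,p-1]$, and let $B$ be the sum of the absolute values of all entries of $A_1,\dots,A_s$. For $x\in\C$, the \emph{carry} $\kappa(x)=p^{-1}\sum_iA_ix_i$ is an integer vector with entries in $[-B,B]$. For $X\in\C^d$, let $K(X)=p^{-1}\sum_iA_iX_i$ be the matrix of carries. Typicality of a pair $(X_i,K)$ is defined as above, using the distribution of $(x_i,\kappa(x))$.

Fix a prime $q>2Bp$. Choosing columns greedily, we find a matrix $P$ over $\FF_q$ with $d$ columns and $o(d)$ rows in which any $\lfloor d^{3/4}\rfloor$ columns are linearly independent. Put $\sigma(X_i)=X_iP^{T}\bmod q$. The \emph{signature} of $X\in\C^d$ is $(K(X),\sigma(X_1),\dots,\sigma(X_s))$. There are at most $(2B+1)^{ed}q^{o(d)}\le p^{\varepsilon d}$ signatures. For each signature $(K,\sigma_1,\dots,\sigma_s)$, put into $\W$ the set $W$ of all vertices $X_i$, $i\in[s]$, such that $\sigma(X_i)=\sigma_i$ and $(X_i,K)$ is typical. By Chebyshev's inequality, almost every $X\in\C^d$ is a clique inside the set given by its own signature. This proves (b).

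Now let $(X_1,\dots,X_s)$ be any clique in $W$, and consider the integer matrix $E=\sum_iA_iX_i-pK$. The function $\|\sum_iA_ix_i-p\kappa\|_2^2$ is a sum of terms, each depending only on a pair $(x_i,x_j)$ or a pair $(x_i,\kappa)$. Its expectation is zero when $x$ is uniform on $\C$ and $\kappa=\kappa(x)$. All pairs $(X_i,X_j)$ and $(X_i,K)$ are typical, so the sum of this function over the $d$ columns is $O(d^{2/3})$. Hence $E$ has $O(d^{2/3})$ nonzero columns.

On the other hand, $EP^T\bmod q$ depends only on the signature defining $W$. It is zero, because some member of $\C^d$ has this signature. By the choice of $P$ we get $E\equiv0\pmod q$, and so $E=0$ by the choice of $q$. Thus the clique lies in $\C^d$ and has the signature defining $W$. This proves (a).
\end{proof}

\section{Undecidability for $(K_r,L)$-intersecting graphs}\label{sec:undec}

We deduce Theorem~\ref{thm:main} from the following reduction.

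\begin{theorem}\label{thm:red}
Given a finite presentation of a group $\Gamma$ and a word $w$ in its generators, one can compute a pair $(r,L)$ with the following properties.
\begin{enumerate}[(1)]
\item $\Phi_r(n,L)=\Theta(n^7)$ and $\Psi_r(n,L)\ge n^{7-o(1)}$.
\item If $\rho(w)-I$ is invertible for some representation $\rho:\Gamma\to GL_D(\mathbb Q)$ with $D\ge1$, then $\Psi_r(n,L)=\Theta(n^7)$.
\item If $w=1$ in $\Gamma$, then $\Psi_r(n,L)=o(n^7)$.
\end{enumerate}
\end{theorem}

\subsection{Deducing Theorem~\ref{thm:main} from Theorem~\ref{thm:red}}

We need two results from algebra.

\begin{theorem}[Gurevich~\cite{G}; see also~\cite{GL}]\label{thm:gur}
Consider inputs consisting of a finite semigroup presentation and two words $f,g$. No algorithm accepts all inputs for which $f=g$ in the semigroup and rejects all inputs for which a homomorphism to a finite semigroup separates $f$ and $g$.
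\end{theorem}

For a ring $R$, the Steinberg group $\mathrm{St}_4(R)$ has generators $x_{ij}(a)$, where $a\in R$ and $i,j\in[4]$ are distinct. Its relations are $x_{ij}(a)x_{ij}(b)=x_{ij}(a+b)$, $[x_{ij}(a),x_{jl}(b)]=x_{il}(ab)$ for $i\ne l$, and $[x_{ij}(a),x_{kl}(b)]=1$ for $j\ne k$, $i\ne l$. It maps to $GL_4(R)$ by sending $x_{ij}(a)$ to $I+aE_{ij}$.

\begin{theorem}[Krsti\'c--McCool~\cite{KM}]
If $R$ is a finitely presented ring, then $\mathrm{St}_4(R)$ is a finitely presented group.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:zfc}]
Let $R=\mathbb Z\langle\xi,\eta,\zeta\rangle$ be the free ring. Fix once and for all a finite presentation of $\mathrm{St}_4(R)$ on the generators $x_{ij}(a)$ with $a\in\{1,\xi,\eta,\zeta\}$. The Steinberg relations express every $x_{ij}(a)$ as a computable word in these generators.

Take an input of Theorem~\ref{thm:gur} with letters $a_1,\dots,a_k$ and relations $f_b=g_b$. Regard words as elements of $R$ by substituting $\eta\xi^j\zeta\xi^{k-j}\eta$ for $a_j$. Let $\Gamma_0$ be the quotient of $\mathrm{St}_4(R)$ by all relations $x_{ij}(f_b-g_b)=1$, and put $w_0=x_{12}(f-g)$. Let $\Gamma$ be the free product of $\Gamma_0$ with an infinite cyclic group $\langle\tau\rangle$, and put $w=w_0\tau w_0^{-1}\tau^{-1}$.

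The elements $a\in R$ such that $x_{ij}(a)=1$ in $\Gamma_0$ for all $i\neq j$ form a two-sided ideal. So if $f=g$ in the semigroup, then $w_0=1$ and $w=1$.

Suppose instead that $f$ and $g$ are separated in a finite semigroup. Let $R'$ be its semigroup algebra over $\FF_2$, with a unit adjoined. Map $R$ to the $k\times k$ matrices over $R'$, indexed by $\mathbb Z/k\mathbb Z$, by sending $\xi$ to the shift $e_i\mapsto e_{i-1}$, $\eta$ to $E_{00}$, and $\zeta$ to the diagonal matrix whose $j$th entry is the image of $a_j$. The word substituted for $a_j$ maps to $a_jE_{00}$. Hence every $f_b-g_b$ maps to zero and $f-g$ does not, so $w_0$ is nontrivial in a finite quotient of $\Gamma_0$. Let $\rho$ be the regular representation of this quotient, and let $\rho(\tau)$ be a diagonal matrix with distinct nonzero entries. Then $\rho(w)$ is diagonal with no diagonal entry equal to $1$, so $\rho(w)-I$ is invertible.

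By Theorem~\ref{thm:red}, the two kinds of input lead to $\Psi_r(n,L)=o(n^7)$ and $\Psi_r(n,L)=\Theta(n^7)$, respectively. Theorem~\ref{thm:main} follows. Both kinds of input have finite certificates, so ZFC proves the correct answer to \eqref{eq:ratio} for them. If ZFC were consistent and settled every pair $(r,L)$, a search through proofs would contradict Theorem~\ref{thm:gur}.
\end{proof}

\subsection{The pair $(r,L)$}

After adding generators, we may assume that $\Gamma$ is presented \emph{as a semigroup} by a finite set $\Lambda$ of letters and by relations of the form $ab=c$. We may also assume that $1$ and $w$ are distinct letters and that $a1=a$ is a relation for each $a\in\Lambda$.

Let $U=\{u_1,\dots,u_7\}$ be a set of variables, and write $[i,a,j]$ for the formal linear form $u_i-au_j$. Let $V$ consist of an extra symbol $h$ and the following \emph{forms}:
\begin{itemize}
\item the variables $u_1,\dots,u_7$ and their sum $z$;
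\item all $[i,a,j]$ with $a\in\Lambda$, $i\ne j$, $i\ne2$, $j\ne1$ and $(i,j)\ne(1,2)$;
\item $y=[1,1,2]$ and $y'=[1,w,2]$.
\end{itemize}
Put $Y=\{y,u_3,\dots,u_7\}$. We call $S\subset V$ \emph{closed} if it obeys the following rules.
\begin{enumerate}[(R1)]
\item For a form $v\notin U$, consider the set consisting of $v$ and the variables in $v$. If $S$ contains all but one element of this set, then it contains the whole set.
\item Let $ab=c$ be a relation, and let $[i,a,j]$, $[j,b,l]$, $[i,c,l]$ belong to $V$. If $S$ contains two of these forms, then it contains the third.
\item If $Y\cup\{z\}\subset S$, then $u_2\in S$.
\item If $Y\cup\{y'\}\subset S$, then $h\in S$.
\end{enumerate}
A set \emph{spans} if $V$ is the only closed set containing it. The following facts are immediate from the rules.
\begin{enumerate}[(S1)]
\item $U$ spans. A closed set $S\neq V$ containing $U\setminus\{u_j\}$ consists of the forms not involving $u_j$, possibly together with $h$.
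\item If $v\notin\{y,y'\}$ is a form involving $u_1$ or $u_2$, then $Y\cup\{v\}$ spans.
\item Put $U'=Y\cup\{u_2\}$. Any seven elements of $U'\cup\{z\}$ span. For each form $v\ne z$ there are six elements of $U'$ such that every closed set containing them contains $v$.
\end{enumerate}

Enumerate $V=\{v_1,\dots,v_m\}$ with $v_1=h$. Put $\beta=10^{m+1}$, $J=(\beta+1)^\beta$ and $Q=J\cdot J!+1$. Define weights
\[
\omega(v_i)=\big(10^i+\beta\cdot\mathbf 1_{v_i\in U}\big)Q^{m+1}+Q^i,\qquad \omega(S)=\sum_{v\in S}\omega(v),
\]
and let
\[
r=\omega(V),\qquad L=\{\omega(S):S\text{ is closed and }S\ne V\}.
\]
For $S,S'\subset V$ the weights satisfy the following.
\begin{enumerate}[(W1)]
\item If $|S\cap U|<|S'\cap U|$, then $\omega(S)<\omega(S')$.
\item If $S\ne S'$, then $|\omega(S)-\omega(S')|\ge r/\beta$. If $S$ and $S'$ differ outside $h$, then $|\omega(S)-\omega(S')|>7\omega(h)$.
\item If $\sum_vc_v\omega(v)=0$ for integers $c_v$ with $|c_v|<Q$, then every $c_v$ is zero.
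\end{enumerate}
The first two follow from the decimal digits of the coefficient of $Q^{m+1}$. For the third, reduce modulo $Q^2,Q^3,\dots,Q^{m+1}$ in turn.

\subsection{Proof of Theorem~\ref{thm:red} (1) and (2)}

A \emph{model} is a subset of $[n]^V$ in which any two tuples agree on a closed set. Replacing each pair $(v,x)\in V\times[n]$ by $\omega(v)$ vertices turns a model into an $L$-intersecting $r$-graph on $rn$ vertices. Suppose the model is the set of all $m$-cliques of an $m$-partite graph whose parts are indexed by $V$. Then blowing up each vertex in part $v$ to a clique of size $\omega(v)$ gives a $(K_r,L)$-intersecting graph with the same number of maximum cliques.

Let $\rho:\Gamma\to GL_D(\mathbb Q)$ be a representation, and let $p$ be a large prime, so that $\rho$ can be reduced modulo $p$. Evaluate all forms at all points of $(\FF_p^D)^7$, letting $a\in\Lambda$ act as $\rho(a)$. This gives a code $\C$ of size $p^{7D}$ with coordinates indexed by $V\setminus\{h\}$. It is defined by integer equations that do not depend on $p$. Agreement sets in $\C$ and in $\C^d$ obey (R1)--(R3), since the matrices $\rho(a)$ are invertible and
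\[
[i,a,j]+a[j,b,l]=[i,c,l]\quad\text{if }ab=c,\qquad z-y-u_3-\dots-u_7=2u_2.
\]

First let $\rho$ be the trivial representation with $D=1$. Adding a constant coordinate $h$ to $\C$ gives a model of size $p^7$, so $\Phi_r(n,L)=\Omega(n^7)$. Next apply Lemma~\ref{lem:code}, keep only the member of $\W$ containing the most cliques, and join it to a single vertex forming part $h$. This gives $\Psi_r(rp^d,L)\ge(1-o(1))p^{(7-\varepsilon)d}$. Since $\varepsilon$ is arbitrary, $\Psi_r(n,L)\ge n^{7-o(1)}$.

Now let $\rho$ be as in (2), and choose $p$ so that $\rho(w)-I$ is invertible modulo $p$. Apply Lemma~\ref{lem:code} with $\varepsilon=1$. Add a part $h$ to $G(\C,d)$, with one vertex for each $W\in\W$ joined to all of $W$. Every $m$-clique consists of a word of $\C^d$ and a vertex that is determined by this word. Since $y-y'=(\rho(w)-I)u_2$, the coordinates in $Y\cup\{y'\}$ determine the word. So (R4) holds too, and the $m$-cliques form a model. Hence $\Psi_r(rp^{Dd},L)\ge(1-o(1))p^{7Dd}$, which gives $\Psi_r(n,L)=\Omega(n^7)$.

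It remains to show that $\Phi_r(n,L)=O(n^7)$. We regard an $r$-partite $r$-graph $\F$ on $n$ vertices as a subset of $[n]^r$. Let $\J(\F)$ consist of $[r]$ and all intersections of agreement sets of pairs of members. For $A\subset[r]$, let $\cl(A)$ be the smallest member of $\J(\F)$ containing $A$. Thus $i\in\cl(A)$ if and only if the coordinates in $A$ determine coordinate $i$ on $\F$. If $\F'\subset\F$, then $\J(\F')\subset\J(\F)$.

\begin{theorem}[F\"uredi~\cite{Fu}]\label{thm:fur}
There is $c=c(r)>0$ such that every $L$-intersecting $r$-graph $\mathcal H$ contains an $r$-partite $\F$ with $|\F|\ge c|\mathcal H|$ for which all members of $\J(\F)\setminus\{[r]\}$ have their size in $L$.
\end{theorem}

For such an $\F$ and $A\in\J(\F)$, let the \emph{label} $\pi(A)$ be the unique closed subset of $V$ of weight $|A|$. A priori, labels need not respect inclusion. The next lemma shows that they respect linear relations. For $\mu:[r]\to\mathbb Q$ we write $\mu(A)=\sum_{i\in A}\mu(i)$.

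\begin{lemma}\label{lem:labels}
Let $\J=\J(\F)$, and suppose that all members of $\J\setminus\{[r]\}$ have their size in $L$.
\begin{enumerate}[(a)]
\item For each $v\in V$ there is $\mu_v:[r]\to\mathbb Q$ such that $\mu_v(A)=\mathbf 1_{v\in\pi(A)}$ for all $A\in\J$.
\item If $C\in\J$ and $|\pi(C)\cap U|=j$, then $\cl(C\cup I)=[r]$ for some set $I$ of at most $7-j$ coordinates.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (W2), chains in $\J$ have at most $\beta$ steps. The minimal members strictly containing a given $A\in\J$ are pairwise disjoint outside $A$, so there are at most $\beta$ of them. Hence $|\J|\le J$. By Cramer's rule, the linear relations among the vectors $\mathbf 1_A$, $A\in\J$, are spanned by relations $\sum_Ac_A\mathbf 1_A=0$ with integer coefficients $|c_A|\le J!$. Summing such a relation over $[r]$ gives
\[
\sum_{v\in V}\omega(v)\sum_{A\in\J}c_A\mathbf 1_{v\in\pi(A)}=0.
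\]
By (W3), each inner sum vanishes. So $\mathbf 1_A\mapsto\mathbf 1_{v\in\pi(A)}$ extends to a linear functional on $\mathbb Q^r$.

(b) On the members $A\supset C$ of $\J$, consider
\[
f(A)=\prod_{b=j}^{6}\Big(\sum_{u\in U}\mu_u(A)-b\Big).
\]
By (W1) and (S1), $f(A)$ is nonzero exactly when $A=[r]$. Expanding the product writes $f$ as a linear combination of the functions $A\mapsto\mathbf 1_{\cl(C\cup I)\subset A}$ with $|I|\le7-j$. Collect equal closures, and take a minimal closure $A'$ with a nonzero coefficient. Then $f(A')\ne0$, so $A'=[r]$.
\end{proof}

Taking $C=\cl(\emptyset)$ in (b) gives $|\F|\le n^7$. With Theorem~\ref{thm:fur}, this proves $\Phi_r(n,L)=O(n^7)$ and completes the proof of parts (1) and (2).

\subsection{Proof of Theorem~\ref{thm:red} (3)}

We use the hypergraph removal lemma.

\begin{theorem}[\cite{Go,NRS,RSk}]\label{thm:rem}
Let $F$ be a fixed $k$-graph with $f$ vertices. An $n$-vertex $k$-graph with $o(n^f)$ copies of $F$ can be made $F$-free by deleting $o(n^k)$ edges.
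\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:red} (3)]
Let $w=1$ in $\Gamma$. Suppose that, along an infinite sequence of values of $n$, there are $(K_r,L)$-intersecting graphs $G$ with $\Omega(n^7)$ cliques of size $r$. By Theorem~\ref{thm:fur}, we can pass to a subsequence and choose $r$-partite families $\F$ of $\Omega(n^7)$ such cliques, so that $\J=\J(\F)$ does not depend on $n$ and satisfies the hypothesis of Lemma~\ref{lem:labels}. Among all such choices, take one with $\J$ minimal under inclusion.

Let $X$ be uniform on $\F$, and let $X_A$ be its restriction to $A\subset[r]$. We write $H$ for entropy, with logarithms to base $2$. Then $H(X)=7\log n-O(1)$, and minimality gives
\begin{equation}\label{eq:clean}
H(X_i\mid X_A)\to\infty\qquad\text{whenever }i\notin\cl(A).
\end{equation}
Indeed, keep for each value of $X_A$ only the members with the most popular value of $X_i$. By Jensen's inequality, a proportion at least $2^{-H(X_i\mid X_A)}$ of $\F$ survives, and $\cl(A)$ no longer belongs to $\J$.

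Let $O=\cl(\emptyset)$. Partition $[r]$ into \emph{classes}, putting $i$ and $i'$ together if $\cl(i)=\cl(i')$. Every member of $\J$ is a union of classes, and the indicator of each class is a linear combination of indicators of members. Call a set $A$ or a coordinate \emph{full} if its entropy is at least $\log n-O(1)$. Since $H(X_i)\le\log n$, \eqref{eq:clean} shows that
\begin{equation}\label{eq:full}
\text{no member of $\J$ properly contained in $\cl(i)$ is full.}
\end{equation}
Our first claim recovers the forms from the unknown structure $\J$.

\begin{claim}\label{cl:dict}
For each form $v$ there is a class $P_v$ such that $\mu_v(P_v)=1$ and $\mu_v(P)=0$ for all other classes $P$.
\end{claim}

\begin{proof}
Since $\mu_v([r])=1$, it suffices to show that $\mu_v(P)\in\{0,1\}$ for every class $P$.

First let $v\in U$. By Lemma~\ref{lem:labels} (b), any $C\in\J$ with $v\in\pi(C)$ satisfies $H(X\mid X_C)\le6\log n$, and so is full. Let $P$ be the class of $i$. By \eqref{eq:full}, $\mu_v$ vanishes on all members properly contained in $\cl(i)$. By induction it vanishes on all classes in $\cl(i)\setminus P$. Hence $\mu_v(P)=\mu_v(\cl(i))\in\{0,1\}$.

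Choose $i_j\in P_{u_j}$ for $j\in[7]$, and put $A_j=\cl(\{i_l:l\ne j\})$. The label of $\cl(\{i_1,\dots,i_7\})$ contains $U$, so these seven coordinates determine $X$. We have $H(X_{A_j})\le6\log n$, and hence $A_j\ne[r]$. If $i$ lies in every $A_j$, then Han's inequality gives
\[
6\big(H(X)-H(X_i)\big)\le\sum_{j=1}^7H(X_{A_j}\mid X_i)\le42\log n-7H(X_i).
\]
Thus $H(X_i)=O(1)$, and \eqref{eq:clean} yields $\bigcap_jA_j=O$.

Now let $v$ be any form, and let $i$ be a coordinate that is not full. For each $j$ we have $\cl(A_j\cup\{i\})\ne[r]$. By (S1), the labels of this set and of $A_j$ differ at most in $h$, so $|\cl(i)\setminus A_j|\le\omega(h)$. Therefore $|\cl(i)\setminus O|\le7\omega(h)$, and (W2) gives $\mu_v(\cl(i))=\mu_v(O)$. By induction, $\mu_v$ vanishes on every class of non-full coordinates outside $O$. Using \eqref{eq:full}, we conclude that
\[
\mu_v(P)=\mu_v(\cl(i))-\mu_v(O)\qquad\text{for the class $P$ of any }i\notin O.
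\]
If $\mu_v(O)=1$, all these numbers are at most $0$, and then $1=\mu_v([r])\le\mu_v(A_j)$ for every $j$. This contradicts (S1) when $u_j$ occurs in $v$. So $\mu_v(O)=0$, and the claim follows.
\end{proof}

Choose $i_v\in P_v$ for each form $v$, and write $X_v=X_{i_v}$. By Claim~\ref{cl:dict}, a member of $\J$ contains $i_v$ if and only if its label contains $v$. Labels are closed, so the variables $X_v$ determine one another as prescribed by (R1)--(R3), and any spanning set of them determines $X$. The next claim is the only place where we use $w=1$.

\begin{claim}\label{cl:disc}
The variable $X_y$ determines $X_{y'}$.
\end{claim}

\begin{proof}
The word $w$ can be turned into the word $1$ by \emph{expansions} $c\to ab$ and \emph{contractions} $ab\to c$ of single relations. By appending a letter $1$ in the first step and absorbing it in the last, we may assume that all intermediate words have length at least two.

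Draw this process in the plane. Start with an edge labelled $w$ from a node $\nu_1$ to a node $\nu_2$, and maintain a directed path from $\nu_1$ to $\nu_2$ that spells the current word. Each step glues a triangle to the upper side of the path. An expansion adds one node and two edges, and a contraction adds one edge. We obtain a loopless planar multigraph, with $\lambda$ nodes say, in which only the first and last edges join $\nu_1$ to $\nu_2$. Give $\nu_1$ and $\nu_2$ the colors $1$ and $2$. By the five color theorem, the other nodes can be properly colored with $3,\dots,7$. An edge labelled $a$ from color $i$ to color $j$ now corresponds to the form $[i,a,j]\in V$. The first and last edges correspond to $y'$ and $y$.

Start from $(X_{u_1},\dots,X_{u_7})$. For $j=1,\dots,7$ in turn, replace the $j$th variable by $\lambda$ copies that are conditionally independent given all the other variables present. Any seven copies, one of each color, have the original joint distribution. Define the \emph{deficit} of a collection of $b$ variables to be $b\log n$ minus its entropy. By the chain rule, each replacement multiplies the deficit by at most $\lambda$, and passing to a subcollection does not increase it. So if we assign to the nodes $\nu$ distinct copies $\xi_\nu$ of the appropriate colors, then
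\[
H\big((\xi_\nu)_\nu\big)\ge\lambda\log n-O(1).
\]

By (R1), $X_{[i,a,j]}$ is a function of $(X_{u_i},X_{u_j})$. For an edge $e$, let $Z_e$ be the corresponding function of the variables at its ends. By (R2), any two of the variables $Z_e$ on a triangle determine the third. Hence all the $Z_e$ are determined by $\lambda-1$ of them, namely those of the first edge and of one new edge from each expansion. By (R1) and connectivity, the $Z_e$ together with $\xi_{\nu_2}$ determine all the $\xi_\nu$. It follows that $H(\xi_{\nu_2}\mid(Z_e)_e)\ge\log n-O(1)$.

Conditioning only on the first and last edges, we get $H(X_{u_2}\mid X_y,X_{y'})\ge\log n-O(1)$. These three variables are functions of $(X_{u_1},X_{u_2})$, so $H(X_y,X_{y'})\le\log n+O(1)$. Also $X_y$ is full, since $y$ lies in a spanning set of size seven. Thus $H(X_{y'}\mid X_y)=O(1)$, and \eqref{eq:clean} finishes the proof.
\end{proof}

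We can now locate all the coordinates, including those that account for the weight of $h$.

\begin{claim}\label{cl:all}
We have $|P_z|=\omega(z)$. Every coordinate outside $P_z$ is determined by six of the variables $X_v$ with $v\in U'$.
\end{claim}

\begin{proof}
Let $A=\cl(\{i_v:v\in Y\})$, so that $H(X_A)\le6\log n$. By Claim~\ref{cl:disc} and (R4), the label of $A$ contains $y$, $y'$ and $h$. It also contains all forms involving neither $u_1$ nor $u_2$. The label of a member strictly containing $A$ contains $Y$ and has larger weight, so it equals $V$ by (S2). Hence every $i\notin A$ satisfies $\cl(A\cup\{i\})=[r]$, and so
\[
H(X_i\mid X_A)\ge\log n-O(1).
\]
In particular, all coordinates outside $A$ are full.

Let $P$ be the class of some $i\notin A$, and let $i'\in\cl(i)\setminus P$. By \eqref{eq:full}, $i'$ is not full, so $i'\in A$. Then $H(X_{i'})\le H(X_i)-H(X_i\mid X_A)=O(1)$, which gives $i'\in O$. Consequently $\mu_h(P)=\mu_h(\cl(i))-\mu_h(O)$. These numbers are all nonnegative if $\mu_h(O)=0$, and all nonpositive otherwise. Their sum over the classes outside $A$ is $\mu_h([r])-\mu_h(A)=0$, so they all vanish.

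The identity $|P|=\sum_{v\in V}\omega(v)\mu_v(P)$ holds for members of $\J$, and hence for classes. So every class outside $A$ equals $P_v$ for some form $v$. By (S3), the coordinates in $A$ and in the classes $P_v$ with $v\ne z$ are each determined by six of the variables indexed by $U'$. The variable $X_z$ is not, since otherwise those six would determine $X$. Thus $P_z$ lies outside $A$ and differs from every other $P_v$, which gives $|P_z|=\omega(z)$.
\end{proof}

We finish with the usual simplex argument. Project each member of $\F$ to the eight coordinates $i_v$ with $v\in U'\cup\{z\}$. Form an $8$-partite $7$-graph from all $7$-subsets of these projections. By (S3), the members of $\F$ give $\Omega(n^7)$ edge-disjoint copies of the complete $7$-graph on eight vertices. By Theorem~\ref{thm:rem}, there are $\Omega(n^8)$ copies in total, so some copy is not the projection of a member.

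Let $F\in\F$ agree with this copy on $U'$. For $v\in U'$, let $F_v\in\F$ agree with it on $(U'\setminus\{v\})\cup\{z\}$. The seven members $F_v$ agree with each other on $P_z$, and they differ from $F$ there. Let $F'$ be obtained from $F$ by replacing its vertices in $P_z$ with those of the $F_v$. By Claim~\ref{cl:all}, every remaining vertex of $F$ belongs to some $F_v$, and is therefore adjacent in $G$ to all the new vertices. So $F'$ is an $r$-clique of $G$, and
\[
r>|F\cap F'|=r-\omega(z)=\omega(V\setminus\{z\})>\max L,
\]
where the last inequality follows from (W1) and (S1). This contradicts the assumption that $G$ is $(K_r,L)$-intersecting.
\end{proof}

\section{Cliques forming a cover-free family}\label{sec:cover}

In this section $r,t,k,\ell$ are as in Theorem~\ref{thm:cover}. Put $s=r-\ell=t(k-1)+1$, so that $2\le k<s$.

\subsection{Proof of Theorem~\ref{thm:cover} (1)}

We combine Lemma~\ref{lem:code} with the following packing theorem.

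\begin{theorem}[Frankl--R\"odl, Pippenger; see~\cite{FR,PS}]\label{thm:nibble}
Consider $\Delta$-regular hypergraphs of fixed uniformity, with $\Delta\to\infty$, in which every two vertices lie in $o(\Delta)$ edges. They have matchings covering all but an $o(1)$ proportion of the vertices.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover} (1)]
Let $\C\subset\FF_p^s$ consist of the vectors $(f(1),\dots,f(s))$, where $f$ is a polynomial of degree less than $k$. For $p>s$, this code is defined by the vanishing of $k$th differences, which are integer equations independent of $p$. Two distinct words of $\C^d$ agree in at most $k-1$ positions. Any two coordinates of a random word of $\C$ are uniform and independent. So typicality is the same symmetric relation on $\FF_p^d$ for all pairs of positions. Fix $p$ so that Lemma~\ref{lem:code} applies with $\varepsilon=1/2$.

Let $\delta>0$ be small and let $M_0$ be large in terms of $\delta$. For large $n$, choose $d$ so that
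\[
M=\Big\lfloor\frac{(1-\delta)n}{(r-1)p^d}\Big\rfloor\quad\text{satisfies}\quad M_0\le M\le pM_0.
\]
Take $r-1$ groups, each consisting of $M$ disjoint copies of $\FF_p^d$, which we call \emph{cells}. Join two vertices if they lie in different groups and form a typical pair. The resulting graph $G_0$ is $(r-1)$-partite.

Call a set of cells \emph{transversal} if it has at most one cell in each group. Every transversal $k$-set lies in $\binom{r-1-k}{s-k}M^{s-k}$ transversal $s$-sets, and two distinct transversal $k$-sets lie together in $O(M^{s-k-1})$ of them. By Theorem~\ref{thm:nibble}, there are at least $(1-\delta)\binom{r-1}kM^k/\binom sk$ transversal $s$-sets, called \emph{blocks}, any two of which share at most $k-1$ cells.

Each block induces a copy of $G(\C,d)$ in $G_0$. For each block and each set $W$ given by Lemma~\ref{lem:code} in this copy, add a new clique $K_\ell$ and join it completely to $W$. We add $O(p^{d/2})=o(n)$ vertices, so the resulting graph $G$ has at most $n$ vertices.

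An $r$-clique of $G$ cannot lie in $G_0$. Its new vertices all belong to one copy of $K_\ell$, and its other vertices lie in the corresponding $s$-partite set $W$. It therefore consists of this whole copy of $K_\ell$ and a word of $\C^d$ in a block. By Lemma~\ref{lem:code} (a), the word determines the clique. Hence two distinct $r$-cliques share at most $k-1$ vertices of $G_0$. Since $t(k-1)<s$, the $r$-cliques of $G$ are $t$-cover-free. Finally, Lemma~\ref{lem:code} (b) gives
\[
N(K_r,G)\ge(1-\delta-o(1))\frac{\binom{r-1}k}{\binom sk}(Mp^d)^k.
\]
Letting $\delta\to0$ and $M_0\to\infty$ proves \eqref{eq:cover}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover} (2)}

We follow the counting argument of Frankl and F\"uredi~\cite{FF}, and use two more known bounds.

\begin{theorem}[Erd\H{o}s--Ko--Rado~\cite{EKR}, Frankl~\cite{Fr}]\label{thm:emc}
Let $\ell\ge1$. Suppose that $r\ge(2\ell+1)k-\ell$, or that $\ell=1$ and $r\ge2k$. A family of $k$-subsets of $[r]$ without $\ell+1$ pairwise disjoint members has size at most $\binom rk-\binom{r-\ell}k$.
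\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{E}]\label{thm:erd}
For $k<r$, a $K_r$-free graph on $n$ vertices has at most $\binom{r-1}k\big(\frac n{r-1}\big)^k$ cliques of size $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:cover} (2)]
Let the $r$-cliques of an $n$-vertex graph $G$ be $t$-cover-free. A subset of an $r$-clique is \emph{own} if it lies in no other $r$-clique. At most $\binom n{k-1}$ cliques have an own $(k-1)$-subset. Let $\F$ be the family of the other $r$-cliques.

No $F\in\F$ has $\ell+1$ pairwise disjoint $k$-subsets that are not own. Otherwise, since
\[
r=(\ell+1)k+(t-\ell-1)(k-1),
\]
we could partition $F$ into $t$ sets that are not own, and $F$ would be covered by $t$ other cliques. In particular, every $F\in\F$ has an own $k$-subset, so $N(K_r,G)=O(n^k)=o(n^r)$.

Suppose that $\ell=0$. Then all $k$-subsets of members of $\F$ are own. In the $k$-graph formed by these subsets, the members of $\F$ give edge-disjoint complete $k$-graphs on $r$ vertices. Every complete $k$-graph on $r$ vertices in it is an $r$-clique of $G$, so there are only $o(n^r)$ of them. By Theorem~\ref{thm:rem}, $|\F|=o(n^k)$.

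Now suppose that $\ell=1$ or $1\le\ell<t/2$. In the first case $r\ge2k$, and in the second $r\ge(2\ell+1)k-\ell$. By Theorem~\ref{thm:emc}, every $F\in\F$ has at least $\binom{r-\ell}k$ own $k$-subsets, each of which is a $k$-clique of $G$. By Theorem~\ref{thm:rem}, we can make $G$ free of $K_r$ by deleting $o(n^2)$ edges, and this destroys $o(n^k)$ cliques of size $k$. Theorem~\ref{thm:erd} now gives
\[
\binom{r-\ell}k|\F|\le N(K_k,G)\le(1+o(1))\binom{r-1}k\Big(\frac n{r-1}\Big)^k,
\]
which matches \eqref{eq:cover}.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have shown that Problem~\ref{prob} is undecidable, and we have answered Question~\ref{q} for all $r$ and $t$. Both proofs use the fact that one extra vertex, ranging over a small set, can certify that a clique satisfies linear equations. Two natural questions remain open.

\subsection{A polynomial gap between cliques and set systems}

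In our examples $\Psi_r(n,L)$ and $\Phi_r(n,L)$ have the same exponent. More generally, keeping only the best set $W$ in Lemma~\ref{lem:code} shows that any code defined by fixed integer equations over large prime fields can be turned into a family of cliques with an arbitrarily small loss in the exponent.

\begin{question}\label{q:gap}
Is $\Psi_r(n,L)\ge n^{-o(1)}\Phi_r(n,L)$ for all $r$ and $L$?
\end{question}

A first test case is $r=7$ and $L=\{0,1,3\}$, where the Fano plane gives $\Phi_7(n,L)=\Theta(n^3)$ by a construction in characteristic two. Suppose that there are sets of size $4^{d-o(d)}$ in $\FF_2^d\times\FF_2^d$ with no corner $(x,y),(x+e,y),(x,y+e)$, $e\neq0$. Take seven copies of $\FF_2^d$, indexed by the points of the Fano plane. On each line, insert the triangles $(x,y,x+y)$, where $(x,y)$ ranges over an independent random translate of such a set. Every triangle on a line then sums to zero, so the $7$-cliques are $L$-intersecting. Their expected number is $8^{d-o(d)}$. A negative answer to Question~\ref{q:gap} in this case would therefore give an upper bound $(4-c)^d$ for corner-free sets. See~\cite{JLLOS} for the weaker quasipolynomial bounds on their density.

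\subsection{The remaining cover-free constants}

Theorem~\ref{thm:cover} gives the order of $C_r(n,t)$ for every $\ell\ge1$, but we have not determined the constant when $\ell\ge\max\{2,t/2\}$.

\begin{question}
Is the bound \eqref{eq:cover} asymptotically tight for all $1\le\ell<t$?
\end{question}

\end{document}
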